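\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\Hom}{\operatorname{Hom}}

\title{$\Delta$-groupoids and affine representations of group pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kashaev described the $A'$-ring of a malnormal group pair as a quotient of the universal ring of its special representations. We give a short proof, based on the observation that the relations of the $A'$-ring are the cocycle identity written in terms of ratios. The proof yields more: the universal ring is the free product of the $A'$-ring and $\mathbb{Z}[t,t^{-1}]$. The trefoil and figure-eight knots serve as illustrations.
\end{abstract}
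\maketitle

\section{Introduction}
Let $K$ be a ring and $K^*$ its group of units. Rings are associative and unital, and the zero ring is allowed. The \emph{affine group} $K^*\ltimes K$ has the product $(a,b)(a',b')=(aa',ba'+b')$, and it acts on $K$ from the right by $z\cdot(a,b)=za+b$. A subgroup $H$ of a group $G$ is \emph{malnormal} if $xHx^{-1}\cap H=\{1\}$ for all $x\notin H$.

\begin{definition}[\cite{K}]
Let $H\ne G$ be malnormal in $G$. A \emph{special representation} of $(G,H)$ over $K$ is a homomorphism $(\alpha,\beta)\colon G\to K^*\ltimes K$ such that $\beta$ vanishes on $H$ and is invertible outside $H$.
\end{definition}

Special representations over $K$ are the same thing as homomorphisms $R_{G,H}\to K$, where the ring $R_{G,H}$ has generators $s_x,v_x$ for $x\in G$, and relations
\[
s_1=1,\qquad s_{xy}=s_xs_y,\qquad v_{xy}=v_xs_y+v_y,\qquad v_h=0\quad(h\in H),
\]
together with inverses of the $v_x$ for $x\notin H$. Kashaev \cite{K} attaches to $(G,H)$ a second ring, the $A'$-ring of a $\Delta$-groupoid $\mathcal{G}_{G,H}$. He proves that it is a retract of $R_{G,H}$, and that
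\[
A'\mathcal{G}_{G,H}\simeq R_{G,H}/(1-v_g)\qquad\text{for every }g\in G\setminus H.
\]
The August 2009 version of \cite{K}, whose numbering we follow, labels no statement as a theorem. We regard this result (Propositions 3--5 and Corollaries 1--3 there) as its main one. Our aim is a simpler proof of it, with all the explicit formulae; the full statement is Corollary~\ref{cor:main}. The parts of \cite{K} on tetrahedral objects and homology are independent of it and are not considered here.

\begin{remark}
The argument is related to earlier work as follows.
\begin{enumerate}
\item The two rings, the substitution $u_{x,y}=v_{x^{-1}}v_{y^{-1}}^{-1}$ and the identity $s_y=-v_{y^{-1}}^{-1}v_y$ are taken from \cite{K}. The related papers \cite{K0,K1} deal with topological pairs and ideal triangulations.
\item The proof in \cite{K} is the only earlier one known to us. It checks the substitution, writes down a map in the opposite direction, and verifies two families of relations for that map in five cases each. The kernel is then computed with an idempotent endomorphism. Here one equivalence gives both maps, multiplicativity comes from the associativity of $G$, and the kernel is read off from a free product.
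\item Splitting a ring as a free product of a ring of ratios and some free units is an idea used by Berenstein and Retakh for noncommutative polygons \cite[Section~2]{BR}. Recovering coordinates from ratios is classical; see \cite{Kock} for a groupoid version on the projective line. No result of these papers is needed below.
\end{enumerate}
\end{remark}

Section~\ref{sec:ring} recalls the $A'$-ring, and Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:knots}, on which the proof does not depend, gives short treatments of the two knot examples of \cite{K}. Some closing comments are collected in Section~\ref{sec:concl}.

\section{Group pairs and their $A'$-rings}\label{sec:ring}
Let $H\ne G$ be malnormal in $G$. The morphisms of the groupoid $\mathcal{G}_{G,H}$ are the classes $[x,y]$ of pairs $x,y\in G\setminus H$ under the identifications
\[
[x,y]=[xh,y]=[x,yh]=[hx,hy],\qquad h\in H.
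\]
Composition is $[x,y][y,z]=[x,z]$; malnormality makes it well defined. The non-identity morphisms are those with $xH\ne yH$, and they carry the involution $k[x,y]=[y^{-1}x,y^{-1}]$ of the $\Delta$-structure.

The $A'$-ring has an invertible generator $u_\xi$ for each morphism $\xi$. Its relations are $u_\xi u_\eta=u_{\xi\eta}$ for composable $\xi,\eta$, and $u_{k(\xi)}+u_\xi=1$ for non-identity $\xi$. Thus, as in \cite[Section~4]{K}, the ring $A=A'\mathcal{G}_{G,H}$ is presented by invertible generators $u_{x,y}$, where $x,y\in G\setminus H$, and the relations
\begin{gather}
u_{x,y}u_{y,z}=u_{x,z},\qquad u_{xh,y}=u_{x,yh}=u_{x,y}\qquad(h\in H),\label{eq:ratio}\\
u_{hx,hy}=u_{x,y}\qquad(h\in H),\label{eq:inv}\\
u_{y^{-1}x,y^{-1}}+u_{x,y}=1\qquad(xH\ne yH).\label{eq:sum}
\end{gather}

\section{The $A'$-ring and special representations}\label{sec:main}
Call a map $\beta\colon G\to K$ \emph{admissible} if it vanishes on $H$, is invertible outside $H$, and satisfies $\beta(hx)=\beta(x)$ for $h\in H$, $x\in G$. For $y\in G$, consider the condition that some $\alpha(y)\in K$ satisfies
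\begin{equation}\tag{$\mathrm{C}_y$}
\beta(xy)=\beta(x)\alpha(y)+\beta(y)\qquad\text{for all }x\in G.
\end{equation}

\begin{lemma}\label{lem:rep}
The map $(\alpha,\beta)\mapsto\beta$ is a bijection from the special representations over $K$ to the admissible maps which satisfy $(\mathrm{C}_y)$ for all $y\in G$.
\end{lemma}
\begin{proof}
The second component of a special representation satisfies $(\mathrm{C}_y)$ by the product rule, and taking $x\in H$ shows that it is admissible. Conversely, let an admissible $\beta$ satisfy all the $(\mathrm{C}_y)$, and fix $x\notin H$. Since $\beta(x)$ is invertible, $\alpha(y)$ is unique and $\alpha(1)=1$. Expanding $\beta(xyz)$ in two ways gives
\[
\beta(x)\alpha(yz)+\beta(yz)=\beta(x)\alpha(y)\alpha(z)+\beta(y)\alpha(z)+\beta(z).
\]
As $\beta(yz)=\beta(y)\alpha(z)+\beta(z)$, we get $\alpha(yz)=\alpha(y)\alpha(z)$. So $\alpha$ is a homomorphism to $K^*$, and $(\alpha,\beta)$ is a special representation.
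\end{proof}

\begin{lemma}\label{lem:key}
For an admissible $\beta$, the elements
\begin{equation}\label{eq:U}
U_{x,y}=\beta(x^{-1})\beta(y^{-1})^{-1},\qquad x,y\in G\setminus H,
\end{equation}
satisfy \eqref{eq:inv} and \eqref{eq:sum} if and only if $(\mathrm{C}_y)$ holds for all $y\in G$.
\end{lemma}
\begin{proof}
Let $y\in H$. Relation \eqref{eq:inv} with $h=y^{-1}$ reads
\[
\beta(xy)\beta(zy)^{-1}=\beta(x)\beta(z)^{-1},\qquad x,z\notin H.
\]
It says that the element
\begin{equation}\label{eq:alpha1}
\alpha(y)=\beta(x)^{-1}\beta(xy)
\end{equation}
does not depend on $x\notin H$. This is equivalent to $(\mathrm{C}_y)$, because $\beta(y)=0$, and $\beta(xy)=\beta(x)=0$ for $x\in H$.

Let $y\notin H$. Putting $x=y^{-1}$ in $(\mathrm{C}_y)$ shows that the only candidate for $\alpha(y)$ is
\begin{equation}\label{eq:alpha2}
\alpha(y)=-\beta(y^{-1})^{-1}\beta(y).
\end{equation}
Relation \eqref{eq:sum} for the pair $(x^{-1},y)$, multiplied on the right by $\beta(y)$, reads
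\[
\beta(xy)-\beta(x)\alpha(y)=\beta(y),\qquad x\notin H\cup Hy^{-1}.
\]
For $x=1$ and $x=y^{-1}$ this equation holds automatically, and its left side depends only on $Hx$. So \eqref{eq:sum}, for the given $y$, is equivalent to $(\mathrm{C}_y)$.
\end{proof}

Write $A*\mathbb{Z}[t,t^{-1}]$ for the ring obtained from $A$ by adjoining an invertible element $t$ with no further relations. In particular, $t$ is not required to commute with $A$.

\begin{proposition}\label{pro:main}
For every $g\in G\setminus H$ there is a ring isomorphism
\[
\Phi\colon A*\mathbb{Z}[t,t^{-1}]\to R_{G,H},\qquad
u_{x,y}\mapsto v_{x^{-1}}v_{y^{-1}}^{-1},\quad t\mapsto v_{g^{-1}}.
\]
\end{proposition}
\begin{proof}
Admissible maps $\beta\colon G\to K$ correspond bijectively to pairs $(U,\tau)$, where $U$ is a family of units satisfying \eqref{eq:ratio} and $\tau\in K^*$. In one direction we use \eqref{eq:U} and put $\tau=\beta(g^{-1})$. In the other we put
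\begin{equation}\label{eq:beta}
\beta(x)=U_{x^{-1},g}\,\tau\quad(x\notin H),\qquad \beta(x)=0\quad(x\in H).
\end{equation}
These are mutually inverse, since \eqref{eq:ratio} gives $U_{g,g}=1$ and $U_{x,g}U_{y,g}^{-1}=U_{x,y}$. By Lemmas~\ref{lem:rep} and~\ref{lem:key}, the correspondence restricts to a bijection
\[
\Hom(R_{G,H},K)\simeq\Hom(A,K)\times K^*=\Hom(A*\mathbb{Z}[t,t^{-1}],K),
\]
which is natural in $K$. By Yoneda's lemma it is induced by a ring isomorphism $\Phi$, namely the image of the identity map for $K=R_{G,H}$. There $\beta(x)=v_x$, which gives the stated formulae.
\end{proof}

\begin{corollary}[Kashaev]\label{cor:main}
Let $g\in G\setminus H$ and $\tau=v_{g^{-1}}$. There are ring homomorphisms $q\colon A\to R_{G,H}$ and $f_g\colon R_{G,H}\to A$ with $q(u_{x,y})=v_{x^{-1}}v_{y^{-1}}^{-1}$ and
\[
\bigl(f_g(s_x),f_g(v_x)\bigr)=
\begin{cases}
(u_{x^{-1}g,g},\ 0),&x\in H,\\
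(-u_{g,x}u_{x^{-1},g},\ u_{x^{-1},g}),&x\notin H.
\end{cases}
\]
They satisfy
\[
f_gq=\mathrm{id}_A,\qquad qf_g(s_x)=\tau s_x\tau^{-1},\qquad qf_g(v_x)=v_x\tau^{-1}.
\]
The map $q$ is injective, and the kernel of $f_g$ is the two-sided ideal $(1-v_{g^{-1}})$. Consequently, $A\simeq R_{G,H}/(1-v_g)$ for every $g\in G\setminus H$.
\end{corollary}
\begin{proof}
Under $\Phi$, let $q$ be the inclusion of the first free factor, and let $f_g$ be the retraction $t\mapsto1$ onto it. Then $f_gq=\mathrm{id}_A$, and the kernel of $f_g$ is generated by $\Phi(1-t)=1-v_{g^{-1}}$. Replacing $g$ by $g^{-1}$ gives the last assertion.

The map $f_g$ corresponds to the pair $(u,1)$. Its values are therefore given by \eqref{eq:beta}, \eqref{eq:alpha2}, and \eqref{eq:alpha1} with $x=g^{-1}$. In particular, $qf_g(v_x)=v_x\tau^{-1}$. Conjugating $x\mapsto(s_x,v_x)$ by $(\tau,0)$ gives the special representation $x\mapsto(\tau s_x\tau^{-1},v_x\tau^{-1})$, which has this same second component. By Lemma~\ref{lem:rep}, the first components agree too.
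\end{proof}

Thus homomorphisms $A\to K$ correspond, naturally in $K$, to special representations with $\beta(g)=1$.

\begin{example}[cf.\ \cite{K}]
Take $G=\langle a,b\mid a^2=b^2=1\rangle$ and $H=\langle a\rangle$, and let a special representation have $\beta(b)=1$. An involution $x\notin H$ satisfies $\beta(x)(\alpha(x)+1)=0$, so $\alpha(x)=-1$. Applied to $b$ and $bab$, this forces $z\cdot a=-z$ and $z\cdot b=1-z$. These formulae give $\beta((ab)^ma^n)=(-1)^nm$, so they define a special representation exactly when all non-zero integers are invertible in $K$. Hence $A\simeq\mathbb{Q}$ and $R_{G,H}\simeq\mathbb{Q}*\mathbb{Z}[t,t^{-1}]=\mathbb{Q}[t,t^{-1}]$.
\end{example}

\section{Weakly special representations of two knot groups}\label{sec:knots}
Now let $H\subset G$ be any subgroup and let $K\ne0$. Following \cite{K}, a homomorphism $(\alpha,\beta)\colon G\to K^*\ltimes K$ is \emph{weakly special} if $\beta(H)=\{0\}$, $\beta(G)\ne\{0\}$, and $\beta(G)\subset K^*\cup\{0\}$. The set $\beta(G)$ is the orbit of $0$. Since
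\[
\beta(g)-\beta(g')=\beta(gg'^{-1})\alpha(g'),
\]
\emph{the difference of two points of this orbit is zero or invertible}. Conjugation by $K^*$ allows us to rescale any one non-zero point of the orbit to $1$.

The representations found below are those of \cite[Section~5]{K}. For the figure-eight knot, computing with points of the orbit avoids the auxiliary ring of rank six used there.

\begin{example}[the trefoil knot]\label{ex:tre}
Here $G=\langle a,b\mid a^2=b^3\rangle$ and $H=\langle ab^{-1},a^2\rangle$. The point $0\cdot a=0\cdot b$ is non-zero, and we rescale it to $1$. Then $0\cdot a^2=0\cdot b^3=0$ means that
\[
z\cdot a=1-z,\qquad z\cdot b=z\omega+1,\qquad \omega^2+\omega+1=0.
\]
Conversely, these formulae define a representation over $\Lambda_0=\mathbb{Z}[\omega]$ which is weakly special over $D_0=\mathbb{Q}(\sqrt{-3})$.
\end{example}

For the figure-eight knot, the group pair is
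\[
G=\langle a,b\mid aw=wb\rangle,\quad H=\langle a,w\bar w\rangle,\qquad
w=b^{-1}aba^{-1},\quad\bar w=a^{-1}bab^{-1}.
\]
\begin{proposition}\label{pro:eight}
A weakly special representation of this pair has $0\cdot w\ne0$. After rescaling this point to $1$, it takes the form
\begin{equation}\label{eq:act}
z\cdot a=zx,\qquad z\cdot b=(z-1)y+1,
\end{equation}
where $x,y\in K^*$ satisfy one of the following systems:
\begin{itemize}
\item[(I)] $x=y$ and $x^2-3x+1=0$;
\item[(II)] $x^2-x+1=y^2-y+1=0$ and $xy+yx=x+y$.
\end{itemize}
\end{proposition}
\begin{proof}
As $0\cdot wb=0\cdot aw=0\cdot w$, the point $0\cdot w$ is fixed by $b$. It is non-zero, since otherwise $G$ would fix $0$. Rescaling gives \eqref{eq:act}. For the same reason $1-y=0\cdot b$ is non-zero, hence invertible.

Put $X=x^{-1}$, $Y=y^{-1}$, $c=x+X$ and $d=y+Y$. The equalities $0\cdot w=1$ and $1\cdot\bar w=0$ say that $0\cdot b^{-1}a=1\cdot ab^{-1}$ and $1\cdot a^{-1}b=0\cdot ba^{-1}$, that is,
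\begin{equation}\label{eq:two}
xY+Yx=x+Y-1,\qquad Xy+yX=X+y-1.
\end{equation}
For commuting $x,y$ these become $2x=xy+1-y$ and $2y=xy+1-x$, which imply (I).

In general, rewrite \eqref{eq:two} as $(Y-1)(x-1)=-xY$ and $(X-1)(y-1)=-yX$. Multiplying gives $(Y-1)(2-c)(y-1)=1$, so $2-c=(2-d)^{-1}$. Hence $c$ is central in the subring generated by $x^{\pm1},y^{\pm1}$. If $c=1$, then $d=1$, and substituting $X=1-x$ in \eqref{eq:two} gives (II).

Suppose that $c\ne1$. Take the commutator of the second equation of \eqref{eq:two} with $X$. Since $X^2=cX-1$, the result is $(c-1)(Xy-yX)=0$. So our subring is commutative modulo the annihilator of $c-1$, and (I) holds in that quotient. Therefore $(c-1)(3-c)=0$, and $3-c$ is not invertible. On the other hand,
\begin{align*}
0\cdot b^2a^{-1}-0\cdot ba^{-2}b&=(1-y)(X+yX-X^2y-1)\\
&=(1-y)\bigl(2yX-(c-1)Xy\bigr)=(1-y)(3-c)yX
\end{align*}
is zero or invertible. Thus $c=3$, and so $d=3$.

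Now \eqref{eq:two} gives $xy+yx=x+5y-2$, whence $r=y-x$ satisfies $r(r+2)=0$. The element $r+2=1\cdot a^{-1}-0\cdot b$ is zero or invertible, so $r=-2$ or $r=0$. In either case $x$ and $y$ commute, and (I) follows.
\end{proof}

System (I) presents an order $\Lambda_1$ in $D_1=\mathbb{Q}(\sqrt5)$. The ring $\Lambda_2$ presented by (II) is additively spanned by $1,x,y,xy$. These elements have linearly independent images under
\[
x\mapsto\tfrac12(1+i+j+k),\qquad y\mapsto\tfrac12(1+i-j-k),
\]
so $\Lambda_2$ is an order in the algebra $D_2$ of rational quaternions.

In both cases \eqref{eq:two} holds. The affine maps $aw$ and $wb$ then both send $0$ to $1$, and both fix the non-zero point $0\cdot ba^{-1}=1\cdot a^{-1}b$, so they are equal. Hence \eqref{eq:act} does define representations over $\Lambda_1$ and $\Lambda_2$, weakly special over $D_1$ and $D_2$.

For $n=0,1,2$, let $G_n\subset D_n^*\ltimes D_n$ be the image of the representation just found, and let $H_n$ be the stabilizer of $0$ in it. This subgroup is malnormal, because only the identity fixes two points of $D_n$.

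\begin{corollary}
For $n=0,1,2$, one has $A'\mathcal{G}_{G_n,H_n}\simeq D_n$.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:main}, it suffices to match $\Hom(D_n,K)$, naturally in $K$, with the special representations of $(G_n,H_n)$ normalized as above. We may assume $K\ne0$. Each homomorphism $D_n\to K$ induces such a representation, and is determined by it.

Conversely, such a representation is faithful, its kernel being a normal subgroup contained in $H_n$. It pulls back to a weakly special representation of the knot group. For $n=1$ this is not of type (II), which would force $a^6=1$ in $G_1$. For $n=2$ it is not of type (I), which would force $a^{-1}b$ and $ba^{-1}$ to commute, whereas their linear parts in $G_2$ are $-j$ and $-k$. So in each case it is induced by a homomorphism $f\colon\Lambda_n\to K$.

The group $G_n$ contains a translation by some $\lambda\ne0$, namely $aba^{-1}b^{-1}$, $a^{-1}b$ or $a^3b^3$ respectively. Hence $f(m\lambda)$ is invertible for every integer $m\ne0$. So each such $m$ is invertible in $K$, and $f$ extends to $\Lambda_n\otimes\mathbb{Q}=D_n$.
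\end{proof}

\section{Conclusion}\label{sec:concl}
Each relation of the $A'$-ring has a direct meaning for representations. Relations \eqref{eq:ratio} say that the generators are ratios of the values of one function $\beta$. Relations \eqref{eq:inv} and \eqref{eq:sum} say that right translation by an element of $H$, or of $G\setminus H$ respectively, changes $\beta$ by an affine map. The ratios determine $\beta$ up to a unit, and this unit is the free generator $t$.

Malnormality serves only to define the groupoid. If $A$ and $R_{G,H}$ are defined by their presentations, then Proposition~\ref{pro:main} and Corollary~\ref{cor:main} hold, with the same proofs, for every proper subgroup $H\subset G$.

\begin{thebibliography}{9}
\bibitem{BR} A.~Berenstein, V.~Retakh, \emph{Noncommutative marked surfaces}, Adv. Math. {\bf 328} (2018), 1010--1087; arXiv:1510.02628.
\bibitem{K0} R.~M.~Kashaev, \emph{On ring-valued invariants of topological pairs}, arXiv:math/0701543.
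\bibitem{K} R.~M.~Kashaev, \emph{$\Delta$-groupoids in knot theory}, Geom. Dedicata {\bf 150} (2011), 105--130; arXiv:0908.1261.
\bibitem{K1} R.~M.~Kashaev, \emph{Delta-groupoids and ideal triangulations}, arXiv:1001.3030.
\bibitem{Kock} A.~Kock, \emph{Projective lines as groupoids with projection structure}, Theory Appl. Categ. {\bf 29} (2014), 371--388.
\end{thebibliography}
\end{document}
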